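# Nonparametric inference for fractional diffusions without ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The drift of a stochastic differential equation with additive fractional Brownian noise is estimated from one trajectory. The Hurst parameter $H$ and the dimension are arbitrary, and no dissipativity, ergodicity or recurrence is assumed. A Hilbert transform in time removes the dependence between the noise and the past of the solution. This gives an oracle inequality for any regression with fractional noise and feedback, and an adaptive drift estimator whose error is controlled by the observed occupation measure. A lower bound, valid around every drift, shows that the resulting random rate is optimal for all $H\le 1/2$, and for $H>1/2$ under a condition on the smoothness or on the range of the path. In dimension one, a second estimator gives pointwise rates in terms of the local time.

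## 1. Introduction

We consider the equation in $\mathbf R^d$
$$X_t=\int_0^t b(X_s)\,ds+B_t,\qquad 0\le t\le T,\tag{1}$$
where $B$ is a fractional Brownian motion (fBm) with known Hurst parameter $H\in(0,1)$ and $b$ is unknown.

When $H=1/2$, drift estimation does not require ergodicity. Spokoiny [18] gave an adaptive estimator whose accuracy is read from the observed path. Rates in terms of the local time appear in [4], and [3, 11] contain related results. This theory rests on the fact that $\int\varphi(X_t)\,dB_t$ is a martingale.

Saussereau [17] asked for a fractional counterpart: deviation bounds that do not distinguish ergodic from non-ergodic models, with an adaptive bandwidth as a further goal. The passage between the two forms of his estimator (Definition 1 there) differentiates $\int_0^t w_H(t,s)\,dX_s$ as if the kernel did not depend on $t$, so we do not use his bounds. In fact, Comte and Marie [1] showed that the pathwise Nadaraya–Watson estimator tends to zero when $H>1/2$. They used a Skorokhod integral instead and obtained the rate $T^{-(1-H)/3}$ for $H>1/2$ and $b'\le -c<0$. Their estimator cannot be computed from one path. See [7] for another result in the ergodic case and [12] for independent copies of $X$. We know of no long-time rate from a single non-ergodic trajectory.

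Let $b$ be bounded and $\beta$-Hölder, and put
$$\kappa=2\beta+d-2+\frac1H,\qquad \rho=\frac\beta\kappa,\qquad \mu=\min(\rho,1-H).$$
Let $S(z)$ be the time spent by $X$ in the unit lattice cube $z$, and let $R_T$ be the number of cubes visited. Define
$$\mathcal R_T(\mu)=\sum_z \frac{S(z)}{(1+S(z))^{2\mu}}\le T\Big(\frac{R_T}{T}\Big)^{2\mu}.$$
Our main result (Theorem 4) is an estimator, not depending on $\beta$, such that with high probability
$$\int_0^T|\hat b-b|^2(X_t)\,dt\le(\log T)^C\,\mathcal R_T(\mu).\tag{2}$$
Nothing is assumed about the long-time behaviour of $X$. Theorem 7 shows that, around every drift, no estimator improves on $\mathcal R_T(\rho)+T^{2H-1}$ by a power of $T$. Thus (2) is optimal, with its random normalization, whenever $\rho\le1-H$, which includes all $H\le1/2$. It is optimal for every $H$ when $R_T=T^{o(1)}$. In the remaining case the two bounds may differ, and we do not determine the optimal one.

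The proof uses a linear filter that makes every adapted process a valid instrument. It also gives an explicit estimator for regressions with arbitrary feedback (Theorem 3).

In dimension one, let $L_T(x)$ denote the local time. Theorem 6 estimates $b(x)$ at the rate $L_T(x)^{-\mu}$, up to logarithms, if the path has logarithmic range or if $b$ is known outside a bounded interval. For a general drift it gives a smaller, non-optimal power of $L_T(x)$.

Several ideas come from elsewhere.

- Filtering forward in time to use predetermined instruments is due to Hayashi and Sims [9]. Positivity of a filter is a classical tool in system identification [10].
- The relation between left and right fractional integrals is in [16].
- Estimators defined by multiscale constraints go back to Nemirovski [13].
- Section 4 borrows Hart's minimax proof of calibration [8] and an entropy bound on the variation of martingales [14]. Defensive forecasting [19] and online debiasing [5] are related.

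Section 2 contains the notation and the occupation estimates, whose proof is given in the Appendix. Sections 3 and 4 treat the global and the pointwise estimator. Section 5 states the lower bound, and the longer proofs are collected in Section 6.

## 2. Preliminaries

### 2.1. Notation and assumptions

The horizon $T$ is a large integer. We fix $\bar\beta\ge1$ and $c_0\ge1$, and set $\Lambda=(\log T)^{c_0}$ and $\alpha=H-1/2$. Constants $c,C$ depend only on $H,d,\bar\beta,c_0$. We write $u\lesssim v$ for $u\le C\Lambda^Cv$.

A quantity is *negligible* if it is $O(T^{-K})$ for every $K$, uniformly in $b$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Polynomially many such events can be intersected.

Let $\Sigma(\beta)$ be the set of real functions whose $C^\gamma$ norm is at most $\Lambda$ for every $\gamma\in[1,\beta]$. Here $C^1$ stands for bounded Lipschitz functions, and similarly for the other integers.

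**Hypothesis 1.** *The coordinates of $b$ belong to $\Sigma(\beta)$ for some unknown $\beta\in[1,\bar\beta]$.*

This is our only assumption. Given a list of constraints, the *smoothest solution* is a measurable choice of a solution in $\Sigma(\beta')$, with $\beta'\in(1+\mathbf N/\log T)\cap[1,\bar\beta]$ as large as possible. If the true function satisfies the constraints, then $\beta'\ge\beta-1/\log T$. Such a change of exponent affects our bounds by a constant factor, so we argue as if both functions were in $\Sigma(\beta)$.

We write $S_I(E)$ for the time spent by $X$ in $E$ during $I$, and $S=S_{[0,T]}$. The cube $3Q$ has the centre of $Q$ and three times its side. The symbol $\lfloor t\rfloor_\tau$ is the largest multiple of $\tau$ not exceeding $t$. Unmarked norms are $L^2$ norms, and functions on $[0,T]$ are extended by zero.

### 2.2. Facts on fractional Brownian motion

Let $W$ be a two-sided Brownian motion for a filtration $(\mathcal F_t)$. We describe one coordinate. Define $K_\pm$ by
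$$K_-\mathbf 1_{(u,v]}(s)=c_H\big[(v-s)_+^\alpha-(u-s)_+^\alpha\big],\qquad K_+\mathbf 1_{(u,v]}(s)=c_H\big[(s-u)_+^\alpha-(s-v)_+^\alpha\big].$$
These operators are adjoint to each other. Their Fourier multipliers are $(\pm i\omega)^{-\alpha}$, up to a common constant. The Mandelbrot–Van Ness representation reads $\int g\,dB=\int K_-g\,dW$. For deterministic $g$, the standard deviation of this integral is
$$\|g\|_*:=\|K_-g\|=\|K_+g\|.$$
For $H>1/2$, $\|g\|_*^2=H(2H-1)\iint g_sg_t|t-s|^{2H-2}ds\,dt$. For $H\le1/2$, disjoint increments of $B$ are nonpositively correlated.

Adding a drift $\theta$ to $B$ amounts to adding the drift $K_+^{-1}\theta$ to $W$. The operator $K_+^{-1}$ is causal. For $H<1/2$ it is a multiple of the fractional integral of order $1/2-H$. For $H>1/2$,
$$\|K_+^{-1}\theta\|^2=c\iint|\theta_t-\theta_s|^2|t-s|^{-2H}ds\,dt.\tag{3}$$

For $t>r$, the prediction formula [6, 15] is
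$$\mathbf E[B_t-B_r\mid\mathcal F_r]=\int_{-\infty}^r\Big(\int_r^t p(u-r,r-s)\,du\Big)dB_s,\qquad p(a,x)=\frac{\sin\pi\alpha}{\pi}\,\frac{(a/x)^\alpha}{a+x}.\tag{4}$$

Finally we recall the self-normalized inequality of [2]. If $u$ is adapted and $\sigma>0$, then with probability at least $1-\delta$,
$$\Big|\int u\,dW\Big|^2\le(\sigma^2+\|u\|^2)\Big(2\log\frac1\delta+\log\Big(1+\frac{\|u\|^2}{\sigma^2}\Big)\Big).\tag{5}$$
It also holds for sums of martingale differences with predictable bounds, with $\|u\|^2$ replaced by the sum of the squared bounds. If $\|u\|$, $\sigma$ and $1/\sigma$ are polynomially bounded, it gives $|\int u\,dW|\le\Lambda(\sigma+\|u\|)$ w.o.p.

### 2.3. Occupation properties of the equation

Let $s_0$ and $r_0$ be the largest powers of two below $\Lambda^{-3/(1-H)}$ and $s_0^H\Lambda^{-2}$, respectively. A *block* is a dyadic cube of side $r_0$. Put
$$\mathsf a(h,v)=\int_0^v\min\big(1,(h/s^H)^d\big)\,ds.$$
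Then $\mathsf a(h,v)\le\min(v,Chv^{1-H})$, and $\mathsf a(h,1)\lesssim h^d+h^{1/H}$ for $T^{-3}\le h\le1$. The next proposition replaces the ergodic theorem.

**Proposition 1.** *W.o.p. the following hold for all $s,t\in[0,T]$, all intervals $I\subset[0,T]$, and all dyadic cubes $Q,Q'$ with sides $h,h'\in[T^{-3},r_0]$.*

(i) $|X_t-X_s|\le d\Lambda|t-s|+\Lambda|t-s|^H(1+|\log|t-s||)^{1/2}$.

(ii) *If $|I|\le1$, then $S_I(Q)\lesssim\mathsf a(h,|I|)$.*

(iii) *If $\operatorname{dist}(Q,Q')\le4r_0$, then*
$$\frac{S_I(Q)}{|Q|}\le C\,\frac{S_I(Q')}{|Q'|}+C\Lambda^C\big(1+h^{1/H-d}+h'^{\,1/H-d}\big).$$

By (i), only cubes within distance $T^2$ of the origin matter, and we consider no others. For a cube $Q$ of side $h$, let $\tau_Q$ be the largest power of two with $\Lambda^2\tau_Q^H\le h/4$. By (i), $X$ moves by at most $h/4$ in time $\tau_Q$.

## 3. The filtered Nadaraya–Watson type estimator

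### 3.1. Construction and decomposition of the noise

Let $\mathcal H\varphi(t)=\pi^{-1}\,\mathrm{p.v.}\!\int\varphi(s)(t-s)^{-1}ds$ be the Hilbert transform, and set
$$U=\sin(\pi H)\,\mathrm{Id}-\cos(\pi H)\,\mathcal H.$$
An *instrument* is a process $\varphi=\sum_k\varphi_k\mathbf 1_{[t_k,t_{k+1})}$ on a finite deterministic grid, vanishing outside $[1,T-1]$, with $\varphi_k$ being $\mathcal F_{t_k}$-measurable. The integral of $U\varphi$ against a path is defined by linearity from the deterministic functions $U\mathbf 1_{[t_k,t_{k+1})}$. It is therefore computed from that path alone.

Put $\varpi(t)=\min(t,T-t)^{H-1}$, and for $t\in[1,T-1]$,
$$G(t)=\frac{\cos\pi H}{\pi}\int_{\mathbf R\setminus[0,T]}\frac{dB_s}{s-t}.$$
By scaling, $G(t)$ and $G'(t)$ have standard deviation at most $C\varpi(t)$. Hence $|G|\le\Lambda\varpi$ w.o.p.

**Lemma 2.** *The operator $U$ is an isometry of $L^2(\mathbf R)$, and $\langle Uf,f\rangle=\sin(\pi H)\|f\|^2$. For every instrument,*
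$$\int_0^TU\varphi\,dB=\int K_+\varphi\,dW+\int\varphi\,G\,dt,\tag{6}$$
*where the first term is an Itô integral with bracket $\|\varphi\|_*^2$.*

**Proof.** The multiplier of $U$ is $e^{-i\pi\alpha\operatorname{sgn}\omega}=(-i\omega)^\alpha(i\omega)^{-\alpha}$. It has modulus one and real part $\sin\pi H$, and it shows that $K_-U=K_+$.

Thus $\int_{\mathbf R}U\mathbf 1_{[t_k,t_{k+1})}dB=\int K_+\mathbf 1_{[t_k,t_{k+1})}dW$. The last integrand vanishes before $t_k$, so $\varphi_k$ can be moved inside the integral. Outside $[0,T]$ we have $U\varphi=-\cos(\pi H)\mathcal H\varphi$. Removing this part of the integral gives the term in $G$. ∎

### 3.2. Deviation probability

Suppose that we observe $dY_t=\theta_t\,dt+dB_t$ on $[0,T]$, where $\theta$ is any process with square integrable paths, together with instruments $\varphi_1,\dots,\varphi_N$. For a linearly independent subfamily $J$, let $\hat\theta_J$ be the element of its span such that
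$$\int_0^TU\varphi_i\,(dY-\hat\theta_J\,dt)=0,\qquad i\in J.$$
By Lemma 2, this linear system has a unique solution. Let $\theta_J$ be the orthogonal projection of $\theta$ on the span. Let $\lambda_J$ be the smallest eigenvalue of the Gram matrix of $(\varphi_i/\|\varphi_i\|)_{i\in J}$, and put $v_i=1+\|\varphi_i\|_*^2$.

**Theorem 3.** *With probability at least $1-\delta$, simultaneously for all $J$,*
$$\sin(\pi H)\|\hat\theta_J-\theta_J\|\le|\cos\pi H|\,\|\theta-\theta_J\|+\Big(\frac1{\lambda_J}\sum_{i\in J}\frac{v_i\log(N^2v_i/\delta^2)}{\|\varphi_i\|^2}\Big)^{1/2}+\|G\|_{L^2[1,T-1]}.$$

**Proof.** Put $\varphi=\hat\theta_J-\theta_J=\sum c_i\varphi_i$. Multiply the equations by $c_i$ and add them. Since $\varphi\perp\theta-\theta_J$, Lemma 2 gives
$$\sin(\pi H)\|\varphi\|^2=-\cos(\pi H)\langle\mathcal H\varphi,\theta-\theta_J\rangle+\sum c_i\int K_+\varphi_i\,dW+\langle\varphi,G\rangle.$$
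Apply (5) to each integral with $\sigma=1$ and level $\delta/N$. Conclude by the Cauchy–Schwarz inequality and $\sum c_i^2\|\varphi_i\|^2\le\|\varphi\|^2/\lambda_J$. ∎

**Remark 1.** For deterministic orthogonal regressors, least squares has variance $\sum\|\varphi_i\|_*^2/\|\varphi_i\|^2$. So arbitrary feedback from the noise to the regressors costs a constant, a logarithm and an edge term with $\mathbf E\|G\|^2\le C\int_1^Tt^{2H-2}dt$. The theorem applies equally to delayed, controlled and interacting systems.

### 3.3. Rate of convergence

We return to (1) and treat each coordinate of $b$ separately. For a dyadic cube $Q$ of side in $[1/T,r_0]$, put
$$\varphi_Q(t)=\mathbf 1_Q(X_{\lfloor t\rfloor_{\tau_Q}})\mathbf 1_{[1,T-1)}(t),\qquad E_Q=2\Lambda\Big(\tau_Q^H+\|\varphi_Q\|_*+\int\varphi_Q\varpi\Big).$$

**Definition 1.** The estimator $\hat b$ is the smoothest solution of
$$\Big|\int_0^TU\varphi_Q\,\big(dX_t-\hat b(X_t)\,dt\big)\Big|\le E_Q\qquad\text{for all }Q.$$

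**Theorem 4.** *Under Hypothesis 1, w.o.p.,*
$$\int_0^T|\hat b-b|^2(X_t)\,dt\lesssim\mathcal R_T(\mu).$$

**Proof.** By (5) and (6), the true drift satisfies the constraints w.o.p. We work on this event and on that of Proposition 1. Let $e$ be a coordinate of $\hat b-b$ and $f=e(X)$. Then
$$|\langle U\varphi_Q,f\rangle|\le2E_Q\qquad\text{for all }Q.\tag{7}$$

*Step 1: local bandwidths.* Fix a small dyadic constant $\varepsilon$. Call a block $A$ *rich* if $n=S(A)\ge\Lambda^{C_1}$. For such a block choose a power of two $h=h_A$ with $h^{-\kappa}$ comparable to $n/\Lambda^{C_2}$.

Since $d-1/H\le\kappa$, the error term in Proposition 1(iii) is absorbed when $C_2$ is large. Taking then $C_1$ large ensures $h\le r_0$. Consequently
$$c\,n\,|Q|/|A|\le S(Q)\le C\,n\,|Q|/|A|\tag{8}$$
for all dyadic cubes of side in $[\varepsilon h,r_0]$ within distance $r_0$ of $A$. The constants do not depend on $\varepsilon$.

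*Step 2: approximation by instruments.* Partition a rich block $A$ into dyadic cubes $D$ of side $h$. Put $m_D=\sup_D|e|$ and $f_A=(e\mathbf 1_A)(X)$.

On $D$, the function $e$ is within $C\Lambda h^\beta$ of a polynomial of bounded degree. Such a polynomial exceeds half its maximal modulus on a dyadic subcube of fixed relative size. By (8),
$$\sum_DS(D)m_D^2\le C\|f_A\|^2+C\Lambda^2h^{2\beta}n.\tag{9}$$

Let $\varphi_A=\sum e(x_Q)\varphi_Q$, summed over the cubes $Q\subset A$ of side $\varepsilon h$, with centres $x_Q$. If $t\in[1,T-1)$ and $X_{\lfloor t\rfloor_{\tau_Q}}$ lies in a cube $Q$ of this side, then $X_t\in3Q$. So $|f_A-\varphi_A|(t)$ is at most the oscillation of $e\mathbf 1_A$ on $3Q$.

When $3Q$ lies inside some $D$, this oscillation is at most $C\varepsilon m_D+C\Lambda h^\beta$. The cubes $3Q$ meeting the boundary of $D$ have total volume at most $C\varepsilon|D|$. Hence (8) and (9) give
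$$\int_1^{T-1}|f_A-\varphi_A|^2\le C\varepsilon\|f_A\|^2+C\Lambda^2h^{2\beta}n.$$

Set $\varphi_A=0$ for the other blocks; for these, $\|f_A\|^2\lesssim S(A)(1+S(A))^{-2\rho}$. Let $\varphi=\sum_A\varphi_A$. The functions $f_A-\varphi_A$ have bounded overlap, since each vanishes when $X\notin3A$. A unit cube contains $\lesssim1$ blocks, and $\mathcal R_T(\rho)\ge1/2$. Summing over the blocks gives, for some $\mathcal B\lesssim\mathcal R_T(\rho)$,
$$\|f-\varphi\|^2\le C\varepsilon\|f\|^2+\mathcal B,\qquad\sum_Qe(x_Q)^2S(3Q)\le C\|f\|^2+\mathcal B.$$

*Step 3: coercivity.* By Lemma 2 and (7),
$$\sin(\pi H)\|f\|^2=\langle Uf,f\rangle\le\|f-\varphi\|\,\|f\|+2\sum_Q|e(x_Q)|E_Q.$$
For small $\varepsilon$, the Cauchy–Schwarz inequality and Step 2 yield
$$\|f\|^2\lesssim\mathcal R_T(\rho)+\sum_QE_Q^2/S(3Q),$$
where only cubes with $\varphi_Q\ne0$ are kept. For these cubes $\tau_Q\le\int\varphi_Q\le S(3Q)$.

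*Step 4: the variance.* The edge terms contribute at most
$$\Lambda^C\sum_Q\int\varphi_Q\varpi^2\lesssim1+T^{2H-1}\lesssim\mathcal R_T(\mu).$$
The term $\tau_Q^H$ contributes $\lesssim h^{2-1/H}$ for each $Q$.

If $H\le1/2$, negative correlation gives $\|\varphi_Q\|_*^2\le\tau_Q^{2H-1}S(3Q)\lesssim h^{2-1/H}S(3Q)$.

If $H>1/2$, Proposition 1 bounds the time spent in $3Q$ during an interval of length $v$. The bound is $\lesssim\min(v,hv^{1-H})$ for $v\le1$, and $\lesssim h+h^d\min(v,n)$ for $v\ge1$. Summing over dyadic $v$,
$$\frac{\|\varphi_Q\|_*^2}{S(3Q)}\le C\sup_t\int|t-s|^{2H-2}\varphi_Q(s)\,ds\lesssim h^{2-1/H}+h^dn^{2H-1}.$$

The block $A$ contains $\lesssim h^{-d}$ cubes $Q$, and $h^{2-1/H-d}=h^{2\beta-\kappa}\lesssim n^{1-2\rho}$. Its contribution is thus $\lesssim n^{1-2\mu}$. Summation over the rich blocks ends the proof. ∎

**Remark 2.** If $b$ has compact support, then $R_T\lesssim T^{Hd}$, because $X$ moves like $B$ outside the support. For $Hd<1$ the root mean square error is then $\lesssim T^{-(1-Hd)\mu}$.

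The dissipative drifts of polynomial growth in [17] are also covered. Comparison with the fractional Ornstein–Uhlenbeck process confines $X$ w.o.p. to a ball of radius $(\log T)^C$. After a cut-off outside this ball, Hypothesis 1 holds with $c_0$ large, and $R_T\lesssim1$.

## 4. The pointwise estimate

In this section $d=1$. The local time is measured at resolution $1/T$:
$$L_T(x)=\tfrac T2\,S([x-1/T,x+1/T]).$$
Let $n_x=1+S(A)$, where $A$ is the block containing $x$. Proposition 1(iii) gives $n_x\lesssim1+L_T(x)\lesssim n_x$.

### 4.1. Heuristic approach

The Nadaraya–Watson statistic sums the increments of $X$ that follow the visits to a small interval. It is biased because a visit carries information on the past noise, and the past noise predicts the next increment.

We forecast each visit in advance. Whenever the forecast is revised, we subtract the revision multiplied by the predicted increment. The remaining noise is essentially a martingale, whatever the forecasts are. The subtracted term also contains some drift, but this part averages out if the revisions behave like martingale differences. The minimax theorem provides forecasts that behave in this way on every regular path.

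### 4.2. Observation of the whole trajectory

Cut $\mathbf R$ into dyadic *cells* of length $\vartheta\in[T^{-3},2T^{-3})$, and let $\eta$ be the time step $\tau_Q$ of a cell. Let $y_s$ be the centre of the cell containing $X_{\lfloor s\rfloor_\eta}$. For a function $q$ of time, let $q^\sharp$ be the function of space equal to $\vartheta^{-1}\int q(s)\mathbf 1\{y_s\in Z\}\,ds$ on each cell $Z$.

Fix a dyadic interval $Q$ of length in $[1/T,r_0]$, and put $\tau=\tau_Q$ and $t_i=i\tau$. Fix powers of two $\ell\in[1,T]$ and $N\in[1,T/\tau]$. Let $c_i=1$ for the first $N$ indices such that $t_i\in[2\ell,T-\tau]$ and $X_{t_i}\in Q$, and $c_i=0$ otherwise. Set
$$w=\frac1{N\tau}\sum_ic_i\mathbf 1_{(t_i,t_i+\tau]},\qquad n=\frac{N\tau}{|Q|},\qquad\nu=\Big(\frac{\tau^{H-1}+\ell^{2H-1}}n\Big)^{1/2}+\frac{\tau^\alpha+\ell^\alpha}{\ell^{1/2}}.$$

**Lemma 5.** *There is a function $q$ on $[0,T]$, determined by $y$ and $(Q,\ell,N)$, such that w.o.p.:*

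(a) $|\int(w-q)\,dB|\le C\Lambda^C\nu$;

(b) $\|q^\sharp\|^2\lesssim(\ell+\tau^{1-2H})/n$, $\ \|q\,\mathbf 1\{\operatorname{dist}(y,Q)>r_0\}\|^2\lesssim1/n$, *and* $\|q\|^2\lesssim\tau^{-H}/n$;

(c) $\operatorname{dist}(y_s,Q)\lesssim\ell$ *whenever* $q(s)\ne0$.

We allow $b$ to be known outside an interval $\mathcal J$. The case $\mathcal J=\mathbf R$ means that nothing is known. Let $R$ be one plus the length of $\mathcal J\cap X([0,T])$.

**Definition 2.** The estimator $\tilde b$ is the smoothest function that takes the known values outside $\mathcal J$ and satisfies
$$\Big|\int(w-q)\big(dX_t-\tilde b(X_t)\,dt\big)\Big|\le2C\Lambda^C\nu\qquad\text{for all }(Q,\ell,N),$$
with the constant of Lemma 5(a).

**Theorem 6.** *Under Hypothesis 1, w.o.p., for all $x\in\mathbf R$,*
$$|\tilde b(x)-b(x)|\lesssim\min\Big\{R^C\big(1+L_T(x)\big)^{-\mu},\ \big(1+L_T(x)\big)^{-H(1-H)/8}\Big\}.$$

In particular, $\tilde b(x)$ is consistent as soon as $L_T(x)$ grows faster than every power of $\log T$. The function $q$ comes from a finite but very large convex program, and we make no claim about its computational cost.

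### 4.3. Discrete observations

Theorems 4 and 6 remain true when $X$ is observed only at the multiples of a dyadic step $\Delta\le T^{-\gamma}$, where $\gamma$ is a large constant that does not depend on the drift. One replaces $X$ by its linear interpolation $X^\Delta$ in the constraints.

Indeed, for $\Delta\le\eta$ the weights $U\varphi_Q$, $w$ and $q$ depend only on the observations. They are combinations, with polynomially bounded coefficients, of functions whose singularities are jumps, logarithms or powers $(r-s)^{-\alpha}$. Fix $H'\in(\max(\alpha,0),H)$. Integration by parts bounds their integrals against a path by $T^C$ times its $H'$-Hölder norm. By Proposition 1(i), this norm is $\lesssim\Delta^{(H-H')/2}$ for $X-X^\Delta$. The thresholds exceed $T^{-C}$ and are twice as large as needed, so they absorb the error. We have not optimized $\gamma$.

## 5. Optimality of the random rates

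**Theorem 7.** *Let $\beta\ge1$, let $b_0$ have finite $C^\beta$ norm, and let $\varepsilon>0$ and $x\in\mathbf R$. For any estimators $\bar b_T$ there are drifts $b_T$ with $\|b_T-b_0\|_{C^\beta}\to0$ such that, with probability tending to one under $b_T$,*
$$\int_0^T|\bar b_T-b_T|^2(X_t)\,dt\ge T^{-\varepsilon}\big(\mathcal R_T(\rho)+T^{2H-1}\big),$$
*and, if $d=1$,*
$$|\bar b_T(x)-b_T(x)|\ge T^{-\varepsilon}\big((1+L_T(x))^{-\rho}+T^{H-1}\big).$$

The term $(1+L_T(x))^{-\rho}$ is obtained by perturbing $b_0$ near $x$. It therefore persists when $b$ is known outside $\mathcal J$ and $x$ is interior to $\mathcal J$.

## 6. Proofs

### 6.1. Proof of Lemma 5

Let $\mathcal G$ be the finite set of step paths $y$ produced by continuous paths that start at zero and satisfy Proposition 1(i) and (ii). The observed $y$ belongs to $\mathcal G$ w.o.p.

Put $\lambda(v)=\max(v^{1-H},v)$. On $\mathcal G$, for every interval $I$,
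$$\|\mathbf 1_I^\sharp\|^2\lesssim|I|\lambda(|I|),\qquad\text{and}\qquad\frac1N\sum_{t_i\in I}c_i\lesssim\frac{\lambda(|I|)}n\quad\text{if }|I|\ge\tau.\tag{10}$$
The first bound holds because $\mathbf 1_I^\sharp$ has integral $|I|$ and supremum $\lesssim\lambda(|I|)$. The second holds because $c_i=1$ forces $X\in3Q$ on $[t_i,t_i+\tau]$.

*Step 1: forecasts.* A *forecast* is a family $\pi_i(r)\in[0,1]$, indexed by $t_i\in[2\ell,T-\tau]$ and $r\in\eta\mathbf Z\cap[t_i-\ell,t_i]$, with the following properties:

- $\pi_i(r)$ depends only on $y|_{[0,r]}$;
- $\pi_i(t_i)=c_i$ on $\mathcal G$;
- $\pi_i(r)=0$ if no path of $\mathcal G$ with this beginning has $c_i=1$.

Forecasts form a compact convex set of finite dimension. Write $\nabla_r\pi_i=\pi_i(r)-\pi_i(r-\eta)$ for $r>t_i-\ell$. With $p$ as in (4), define
$$p_{i,r}(s)=\mathbf 1_{(t_i-2\ell,r)}(s)\int_{t_i}^{t_i+\tau}p(t-r,r-s)\,dt,\qquad q=\frac1{N\tau}\sum_{i,r}\nabla_r\pi_i\;p_{i,r}.$$
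Property (c) follows from the third condition and Proposition 1(i).

Let $k_i=K_-\mathbf 1_{(t_i,t_i+\tau]}$, and set
$$u(s)=\frac1{N\tau}\sum_i\pi_i(\lfloor s\rfloor_\eta\wedge t_i)\,k_i(s)\mathbf 1\{s\ge t_i-\ell\},\qquad\Pi=\frac1N\sum_i\max_r\pi_i(r).$$

*Step 2: the noise.* Put $\xi_i=B_{t_i+\tau}-B_{t_i}$ and $\xi_i(r)=\mathbf E[\xi_i\mid\mathcal F_r]$. By (4), $\xi_i(r)=\int p_{i,r}\,dB+g_i(r)$, where $g_i(r)$ is the contribution of the times before $t_i-2\ell$. On $\{y\in\mathcal G\}$, summation by parts in $r$ gives
$$\int(w-q)\,dB=\int u\,dW+\frac1{N\tau}\sum_i\Big(\pi_i(t_i-\ell)\,\xi_i(t_i-\ell)+\sum_r\nabla_r\pi_i\;g_i(r)\Big).$$

The variable $\xi_i(t_i-\ell)$ has standard deviation at most $C\tau\ell^{H-1}$. Up to a constant factor,
$$g_i(r)=\int_{t_i}^{t_i+\tau}(t-r)^\alpha\,\Theta(t,r)\,dt,\qquad\Theta(t,r)=\int_{-\infty}^{t_i-2\ell}\frac{(r-s)^{-\alpha}}{t-s}\,dB_s.$$
By scaling, $\Theta$ and $\partial_r\Theta$ have standard deviations at most $C\ell^{-1/2}$ and $C\ell^{-3/2}$. So w.o.p. the maximum and the total variation of $g_i$ on the grid are $\lesssim\tau(\tau^\alpha+\ell^\alpha)\ell^{-1/2}$. A second summation by parts, together with (5), yields
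$$\Big|\int(w-q)\,dB\Big|\lesssim\|u\|+(1+\Pi)(\tau^\alpha+\ell^\alpha)\ell^{-1/2}.$$

It remains to find a forecast that satisfies, on every path of $\mathcal G$, the three bounds in (b) and
$$\|u\|^2\lesssim(\tau^{H-1}+\ell^{2H-1})/n,\qquad\Pi\lesssim1.\tag{11}$$

*Step 3: the five bounds hold on average.* Let $\mathsf P$ be any probability on $\mathcal G$, with expectation $\mathsf E$. Take $\pi_i(r)=\mathsf E[c_i\mid y|_{[0,r]}]$. On null beginnings take $\pi_i(r)=0$ for $r<t_i$. Put $\epsilon=\tau/T$.

Doob's inequality gives $\mathsf E\max_r\pi_i(r)\le\epsilon+\log(1/\epsilon)\,\mathsf Ec_i$. Hence $\mathsf E\Pi\lesssim1$.

By Jensen's inequality, it suffices to bound $\mathsf E\|u\|^2$ with $c_i$ in place of the forecasts. For $v\ge\tau$ and $t_i-s\in[v,2v]$ we have $|k_i(s)|\le C\tau v^{\alpha-1}$. By (10), these terms have squared norm $\lesssim v^{2H-2}\lambda(v)/n$. The terms with $|t_i-s|\le\tau$ have bounded overlap and contribute at most $C\tau^{2H-2}/N\lesssim\tau^{H-1}/n$. Summing over dyadic $v\le\ell$ gives (11) in expectation.

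For (b), use $\Phi(x)=(x+\epsilon)\log(1+x/\epsilon)-x$. It is nonnegative, vanishes at zero, and has $\Phi''(x)=1/(x+\epsilon)$. Taylor's formula and the martingale property give
$$\mathsf E\sum_r\frac{(\nabla_r\pi_i)^2}{\pi_i(r)+\pi_i(r-\eta)+\epsilon}\le2\,\mathsf E\Phi(c_i)\lesssim\mathsf Ec_i.\tag{12}$$

Put $v=v(i,r)=\tau+t_i-r$. Let $V_{i,r}$ be vectors of a Hilbert space, determined by $y|_{[0,r-\eta]}$, with $\|V_{i,r}\|\le\tau M(v)$. Then
$$\mathsf E\Big\|\frac1{N\tau}\sum_{i,r}\nabla_r\pi_i\,V_{i,r}\Big\|^2\lesssim\frac1n\max_{\tau\le v\le2\ell}\lambda(v)M(v)^2.\tag{13}$$
Indeed, the terms with different $r$ are orthogonal. For fixed $r$, group the indices $i$ according to the dyadic size of $v$. In each group apply the Cauchy–Schwarz inequality with the denominators of (12) as weights. By (10), these weights sum to $\lesssim N\lambda(v)/n$. Then use (12) and $\sum c_i\le N$.

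From (4) we obtain $|p_{i,r}(r-x)|\le C\tau k(v,x)\mathbf 1\{x\le2\ell\}$, where
$$k(v,x)=\begin{cases}v^{-1}(v/x)^{\max(\alpha,0)},&x\le v,\\ x^{-1}(v/x)^\alpha,&x>v.\end{cases}$$
We apply (13) three times. In each case the vectors are predictable, because $y_s$ is known at time $r-\eta$ when $s<r$.

First take $V_{i,r}=p_{i,r}^\sharp$. By (10), summing over dyadic $x\le2\ell$,
$$M(v)\lesssim\sum_xk(v,x)\sqrt{x\lambda(x)}\lesssim\sqrt{\lambda(v)/v}+\mathbf 1\{H<1/2\}(\ell/v)^{1/2-H}.$$
Hence $\lambda(v)M(v)^2\lesssim\ell+\tau^{1-2H}$.

Next take $V_{i,r}=p_{i,r}$. Since $\|k(v,\cdot)\|^2\le C/v$, we have $\lambda(v)M(v)^2\lesssim\tau^{-H}$.

Finally take $V_{i,r}=p_{i,r}\mathbf 1\{\operatorname{dist}(y,Q)>r_0\}$. We may replace it by zero when $c_i=1$ is already impossible at time $r-\eta$. Otherwise Proposition 1(i) forces $v+x\ge\Lambda^{-C}$ on its support. Thus $M(v)^2\lesssim v^{2\alpha}$ for $v\le1$ and $M(v)^2\lesssim1/v$ for $v\ge1$. In both cases $\lambda(v)M(v)^2\lesssim1$.

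*Step 4: minimax.* Divide each of the five quantities by the bound just obtained for its expectation, and call the sum $\Psi(\pi,y)$. This function is continuous and convex in $\pi$. By Step 3 and the minimax theorem,
$$\min_\pi\max_{y\in\mathcal G}\Psi(\pi,y)=\max_{\mathsf P}\min_\pi\mathsf E\Psi(\pi,y)\le5.$$
A minimizer has all the required properties and does not depend on $b$. ∎

### 6.2. Proof of Theorem 6

Put $e=\tilde b-b$, and work on the events of Proposition 1 and Lemma 5. Fix $x$, and abbreviate $m=n_x$.

*Step 1: the basic inequality.* Let $h\in[cT^{-1/2},r_0]$ and $\ell\in[1,m/\Lambda^C]$ be powers of two. Let $D$ be the dyadic interval of length $h$ containing $x$, and let $P$ be the Taylor polynomial of $e$ at $x$. There is a dyadic $Q\subset D$, of fixed relative length, such that $P$ has constant sign and $|P|\ge\frac12\max_D|P|$ on $3Q$.

By Proposition 1(iii), the time spent in the middle half of $Q$ is at least $c|Q|m/r_0-\Lambda^C|Q|$. By (ii), only $\lesssim|Q|\ell$ of it lies near the two ends of $[0,T]$. We can therefore choose $N$ with $\sum c_i=N$ and $n\ge m$.

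Then $w$ is a probability density carried by times when $X\in3Q$, so
$$|e(x)|\le2\Big|\int w\,e(X)\Big|+C\Lambda h^\beta.$$
Both $b$ and $\tilde b$ satisfy the constraints. Also $|e(X_s)-e(y_s)|\lesssim T^{-3}$, and $\int|q|\lesssim T$ by Lemma 5(b). Hence
$$|e(x)|\lesssim h^\beta+\nu+\Big|\int q\,e(y)\Big|.\tag{14}$$

*Step 2: the second bound.* It is trivial if $m\le\Lambda^C$. Otherwise take $h$ of order $m^{-H/8}$ and $\ell$ of order $m^{1/4}$. Then $\nu\lesssim m^{-1/16}+m^{-(1-H)/4}$. By Lemma 5(b) and (c),
$$\Big|\int q\,e(y)\Big|\lesssim\sqrt\ell\,\|q^\sharp\|\lesssim m^{-1/4}.$$
So (14) gives $|e(x)|\lesssim m^{-H(1-H)/8}$.

*Step 3: the first bound.* Let $\mathcal E=\sup_zn_z^\mu|e(z)|$, which is finite. For a large constant $C_3$, put
$$M=(\Lambda^{C_3}R)^{1/(1-2\mu)},\qquad M'=\Lambda^{C_3}RM.$$
If $m\le M'^2$, then $m^\mu|e(x)|\lesssim R^C$.

Otherwise take $h$ of order $m^{-1/\kappa}$ and $\ell$ of order $m/M'$. Since $\kappa\ge2$, we have $\tau^{1-2H}\lesssim h^{-1}\lesssim m^{1/2}\lesssim\ell$. Moreover $\tau^{H-1}/m\lesssim h^{2\beta}$ and $\tau^\alpha\le\tau^{(H-1)/2}$. It follows that $h^\beta+\nu\lesssim R^Cm^{-\mu}$.

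We split the last integral in (14). In the next two estimates, the implicit constants do not depend on $C_3$.

On the blocks where $n_z\ge m/M$, we have $|e|\le\mathcal E(m/M)^{-\mu}$. The visited cells on which $e(y)\ne0$ have total length at most $R$. This part of the integral is therefore
$$\lesssim\mathcal Em^{-\mu}M^{1/2}R^{1/2}\|q^\sharp\|\lesssim\Lambda^{-C_3/2}\mathcal Em^{-\mu}.$$

By Proposition 1(iii), the other blocks are at distance more than $r_0$ from $Q$, and $y$ spends time $\lesssim n_z$ in the block of $z$. Only $\lesssim R$ of them contribute. By the second bound in Lemma 5(b), their part is
$$\lesssim m^{-1/2}\,\mathcal E\,\big(R\,(m/M)^{1-2\mu}\big)^{1/2}=\Lambda^{-C_3/2}\mathcal Em^{-\mu}.$$

For $C_3$ large we obtain $\mathcal E\le C\Lambda^CR^C+\mathcal E/2$, which proves the theorem. ∎

### 6.3. Proof of Theorem 7

Take $\Lambda=\log T$ and a small $\epsilon>0$. Below, the constant $C$ in $T^{C\epsilon}$ does not depend on $\epsilon$.

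Let $g$ be smooth, supported in $(-1,2)^d$ and equal to one on $[0,1]^d$. We require its moments to vanish up to a large order depending on $\epsilon$. Let $g_Q$ be its translate and dilate to the cube $Q$.

**Lemma 8.** *Let $b$ satisfy Hypothesis 1, and let $Q$ have side $h\in[1/T,T^{-3\epsilon}]$. Put $\tau=h^{1/H}$ and $h_+=T^\epsilon h$. Let $N$ be $\tau$ plus the time spent within distance $2h_+$ of $Q$. Then w.o.p.*
$$\big\|K_+^{-1}\big(g_Q(X)\mathbf 1_{[0,T]}\big)\big\|_{L^2[0,T]}^2\le T^{C\epsilon}\Big(\tau^{1-2H}N+\mathbf 1\{H<1/2\}\,h^{2\beta}(\tau N)^{2-2H}\Big).$$

**Proof.** The case $H=1/2$ is immediate.

For $H>1/2$ use (3). The integrand vanishes unless one of the two times is spent in $3Q$. For $|t-s|\le\tau$ use Proposition 1(i), and otherwise use the boundedness of $g$. This gives $\tau^{1-2H}S(3Q)$ up to logarithms. The jumps at $0$ and $T$ add at most a constant times $\tau^{1-2H}N$.

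Now let $H<1/2$. Put $\sigma=T^\epsilon\tau$ and $I_k=[k\sigma,(k+1)\sigma)$. The interval $I_0$ contributes at most a constant times $\sigma^{2-2H}$. For $k\ge1$ and $s\in I_k$, put
$$u=(k-1)\sigma,\qquad\chi_k=\mathbf 1\{\operatorname{dist}(X_u,Q)\le h_+\},\qquad m_s=\mathbf E[g_Q(X_s)\mid\mathcal F_u].$$
W.o.p., $g_Q(X)$ vanishes on $I_k$ when $\chi_k=0$, and $\sigma\sum\chi_k\le N+\sigma$.

*Step 1: the conditional mean.* We claim that $|m_s|\lesssim h_+^\beta\sigma^{1-H}$. Mollify $b$ with a kernel of high order to obtain $b^*$, with $|b-b^*|\lesssim h_+^\beta$ and $|\nabla^jb^*|\lesssim h_+^{-j}$. Let $X^*$ follow the drift $b^*$ after time $u$. By Girsanov's theorem, the relative entropy of the two conditional laws on $[u,u+2\sigma]$ is $\lesssim h_+^{2\beta}\sigma^{2-2H}$. By Pinsker's inequality, it suffices to prove the claim for $X^*$.

Condition also on the Brownian bridge of $W$ over $[u,u+2\sigma]$. There remains a standard Gaussian vector $Z$. It enters $B_t$ through a constant multiple of $(t-u)^{\alpha+1}\sigma^{-1/2}Z$.

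In units of $\sigma^H$ for space and $\sigma$ for time, each derivative of the drift $b^*$ is $\lesssim\sigma^{1-H}$, which tends to zero as a power of $T$. By Gronwall's lemma, the map $Z\mapsto X_s^*/\sigma^H$ has derivative $c_s\mathrm{Id}+o(1)$ with $c\le c_s\le C$, and bounded higher derivatives. It is a global diffeomorphism. The conditional density of $X_s^*/\sigma^H$ therefore has bounded derivatives of every order.

Since $h/\sigma^H=T^{-H\epsilon}$, the vanishing moments of $g$ make the conditional mean of $g_Q(X_s^*)$ smaller than any prescribed power of $T$. The claim follows.

By the Hardy–Littlewood–Sobolev inequality, $K_+^{-1}$ maps $L^{1/(1-H)}$ into $L^2$. The function $\sum\chi_km\mathbf 1_{I_k}$ thus contributes
$$\lesssim h_+^{2\beta}\sigma^{2-2H}(N+\sigma)^{2-2H}.$$

*Step 2: the fluctuation.* For fixed $t$, the variables
$$\chi_k\int_{I_k\cap[0,t]}(t-s)^{-1/2-H}\big(g_Q(X_s)-m_s\big)\,ds$$
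are martingale differences along the even $k$, and along the odd $k$. They have the predictable bounds $C\chi_k\sigma^{1/2-H}(1+|t/\sigma-k|)^{-1/2-H}$.

Apply the discrete form of (5). By Fubini's theorem, the exceptional times $t$ have negligible measure w.o.p. Integration in $t$ gives a contribution $\lesssim\sigma^{1-2H}(N+\sigma)$. ∎

We now prove the theorem. Perturb the first coordinate of $b_0$ by
$$\Lambda^{-3}\Big(\zeta_0+\sum_Qh_Q^\beta\zeta_Qg_Q\Big).$$
The $\zeta$'s are independent standard Gaussian variables. The sum runs over the dyadic cubes of side $h_Q\in[1/T,1]$ within distance $T^2$ of the origin. W.o.p. $\max|\zeta|\le\Lambda$, and then the perturbation has $C^\beta$ norm $O(1/\Lambda)$.

Reveal $\mathcal F_0$ to the statistician. By Girsanov's theorem, the log-likelihood is quadratic in $\zeta$. Novikov's condition holds: for $H\le1/2$ the shift is bounded, and for $H>1/2$ formula (3) bounds its squared norm by a power less than two of a Hölder norm of $X$.

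The posterior law is therefore Gaussian, with precision matrix $\mathrm{Id}+\Gamma$ depending on the path. Here $\Gamma_{00}\le CT^{2-2H}$, and $\Gamma_{QQ}$ is $\Lambda^{-6}h_Q^{2\beta}$ times the norm squared in Lemma 8.

For a block $A$, put $n=1+S(A)$ and choose a dyadic $h=h_A$ of order $T^{-3\epsilon}n^{-1/\kappa}$. Let $Q\subset A$ have side $h$. Proposition 1(iii) gives
$$N\le T^{C\epsilon}(h^dn+\tau)\le T^{C\epsilon}h^{-2\beta}\tau^{2H-1}.$$
Lemma 8 then shows that, w.o.p. and for all these cubes,
$$\Gamma_{QQ}\le T^{C\epsilon}\big(1+h^{4\beta H}\tau^{2H(2-2H)}\big)\le2T^{C\epsilon}.$$

Conditioning on further coordinates decreases a Gaussian variance. For $d=1$, use the cube containing $x$, or the coordinate $\zeta_0$. The posterior variance of $b(x)$ is at least
$$T^{-C\epsilon}\big(n_x^{-2\rho}+T^{2H-2}\big).$$

For the integrated loss, keep one residue class of blocks modulo three. Within each kept block, keep one residue class of cubes of side $h_A$. The supports of the corresponding $g_Q$ are disjoint. Choosing the best classes retains a fixed fraction of $\sum_Ah_A^{2\beta}S(A)$. Conditioning on the other coordinates shows that the posterior covariance of $b(X)$ in $L^2[0,T]$ has trace at least
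$$\sum_{Q\text{ kept}}\frac{\Lambda^{-6}h_Q^{2\beta}S(Q)}{1+\Gamma_{QQ}}\ge T^{-C\epsilon}\mathcal R_T(\rho).$$
The coordinate $\zeta_0$ gives the lower bound $\Lambda^{-6}T/(1+\Gamma_{00})\ge T^{2H-1-\epsilon}$ for the same trace.

Let $Z$ be a centred Gaussian vector in a Hilbert space, with covariance eigenvalues $\lambda_j$ and trace $V$. By Anderson's inequality, for every $a$ and $\delta>0$,
$$\mathbf P(\|Z-a\|^2\le\delta V)\le\exp(1)\prod_j\Big(1+\frac{2\lambda_j}{\delta V}\Big)^{-1/2}\le C\sqrt\delta.$$
Apply this conditionally on the data, with $\delta=T^{-\epsilon}$. For $\epsilon$ small, both inequalities of the theorem hold with probability tending to one under the joint law of $\zeta$ and $X$. They therefore hold with probability tending to one for some deterministic $\zeta$ with $\max|\zeta|\le\Lambda$. ∎

## Appendix: Proof of Proposition 1

Statement (i) follows from the bound on $b$ and the Gaussian modulus of continuity of $B$.

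*Step 1: comparison with a Gaussian law.* Let $0\le u<t\le u+2s_0$. For $r\in[u,t]$, put
$$m_r=X_u+\int_u^rb(X_s)\,ds+\mathbf E[B_t-B_u\mid\mathcal F_r].$$
Then $m_t=X_t$ and $dm_r=b(X_r)\,dr+c_H(t-r)^\alpha dW_r$.

Let $\sigma_r^2=c_H^2(t-r)^{2H}/(2H)$, and let $Z$ be a standard Gaussian vector. For a continuous $F$ with values in $[0,1]$, put $\Psi(r,z)=\mathbf EF(z+\sigma_rZ)$. Gaussian integration by parts gives
$$|\nabla\Psi|\le\sigma_r^{-1}\big(\Lambda\Psi+e^{-\Lambda^2/4}\big).$$
By Itô's formula, $\psi(r)=\mathbf E[\Psi(r,m_r)\mid\mathcal F_u]$ satisfies
$$|\psi'(r)|\le C\Lambda(t-r)^{-H}\big(\Lambda\psi(r)+e^{-\Lambda^2/4}\big).$$
Since $\Lambda^2s_0^{1-H}\le1/\Lambda$, Gronwall's lemma shows that
$$\tfrac12\Psi(u,m_u)-e^{-\Lambda^2/4}\le\mathbf E[F(X_t)\mid\mathcal F_u]\le2\Psi(u,m_u)+e^{-\Lambda^2/4}.\tag{15}$$
By regularity of measures, this extends to indicators of Borel sets.

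*Step 2: proof of (ii).* Let $|I|\le s_0$. The bound is trivial for $|I|\le h^{1/H}$. Otherwise (15) shows that, at any time in $I$, the conditional expectation of the remaining occupation of $Q$ is at most $C\mathsf a(h,|I|)$.

Expanding the $k$th power of $S_I(Q)$ as an iterated integral bounds its conditional expectation by $k!\,(C\mathsf a(h,|I|))^k$. Thus $S_I(Q)\le\Lambda^2\mathsf a(h,|I|)$ outside an event of negligible conditional probability. Take a union bound over the cubes and the dyadic intervals. An interval of length at most one is covered by $\lesssim1$ intervals of length $s_0$.

*Step 3: proof of (iii).* Suppose that $t-u\in[s_0,2s_0]$. Either the Gaussian density in (15) is negligible on $Q\cup Q'$, or some point of this set is within $\Lambda\sigma_u$ of $m_u$. In the second case its values on $Q\cup Q'$ differ by a factor at most $\exp(Cr_0\Lambda/\sigma_u)\le2$.

For $k\ge1$, put
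$$\xi_k(Q)=\frac{S_{[ks_0,(k+1)s_0]}(Q)}{|Q|},\qquad\bar\xi_k(Q)=\mathbf E[\xi_k(Q)\mid\mathcal F_{(k-1)s_0}].$$
By (15) and the preceding observation, $\bar\xi_k(Q)\le8\bar\xi_k(Q')$ up to a negligible term.

By Step 2, we may truncate $\xi_k(Q)$ at a level $M_Q\lesssim1+h^{1/H-d}$. This changes nothing w.o.p., and changes the conditional means negligibly. For a variable $\xi\in[0,M]$ with conditional mean $\bar\xi$, both $\exp((\xi-2\bar\xi)/M)$ and $\exp((\bar\xi/2-\xi)/M)$ have conditional mean at most one.

Treat the even and the odd $k$ separately. Markov's inequality gives, w.o.p. and for every range of consecutive indices,
$$\sum\xi_k(Q)\le2\sum\bar\xi_k(Q)+C\Lambda^2M_Q,\qquad\sum\bar\xi_k(Q')\le2\sum\xi_k(Q')+C\Lambda^2M_{Q'}.$$
The interval $[0,s_0]$ and the two incomplete intervals at the ends of $I$ are controlled by (ii). Combining these inequalities proves (iii). ∎
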